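# The Hubbard model with smoothly averaged boundary conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce a version of the smooth boundary conditions of Vekić and White in which the smoothing function is the probability that a site is present. We prove a bound on its finite-size error for the two-dimensional Hubbard model, at and away from half-filling. For $\beta\ge10$ and $|U|$ below an inverse power of $\beta$, lattices no larger than $L\times L$ give local observables with error $O(e^{-\gamma L})$, where $\gamma=4\kappa(1-3\kappa)$ and $\sinh\kappa=\pi/2\beta$. In the lightly doped system, for most sufficiently small $U$, we show that the corresponding exponent is at most $1.05\kappa$ with periodic or open boundaries. It is at most $2.1\kappa$ with twist averaging or with the unsmoothed linked-cluster expansion on rectangles. The new exponent exceeds all of these, and at low temperature it is nearly four times the periodic one.

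## I. Introduction

Much of what is known about the two-dimensional Hubbard model comes from calculations on small lattices. The cost of these calculations rises quickly with the number of sites, especially in the doped system, where quantum Monte Carlo has a sign problem. Meanwhile the distance over which an electron feels the boundary grows in proportion to the inverse temperature $\beta$. The choice of boundary conditions therefore helps to determine which temperatures can be studied.

Vekić and White [1,2] proposed *smooth boundary conditions* (SBCs), in which all couplings are gradually reduced in the outer frames of the lattice. Their simulations converged faster than those with periodic or open boundary conditions (PBCs, OBCs), but the evidence was numerical and gave no rate.

Several other methods are available. The sine-square deformation [3] reproduces the periodic ground state of certain free-fermion systems [4]. Twist averaging in the grand canonical ensemble makes the one-body properties of free fermions exact [5], and twist averaging is used in benchmark studies of the Hubbard model [6]. The finite-lattice method [7] and numerical linked-cluster expansions [8] combine open clusters so that surface terms cancel. Iyer, Srednicki and Rigol [9] argued, order by order in perturbation theory, that PBCs have exponentially small errors at finite temperature. They found that linked-cluster expansions generally do better still. To our knowledge, no smooth boundary has been proved to improve the exponent in the interacting two-dimensional model.

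In this paper we prove such an improvement at weak coupling. The leading finite-size error of an open lattice comes from diagrams in which only two lines cross the system. These lines have the same frequency, which makes their contribution oscillate with the size of the lattice. A smooth average over the position of the boundary suppresses it, and what remains is carried by at least four lines.

The estimator combines the idea of Refs. [1,2] with the finite-lattice formula [7]. Our weights are those of the Euler transformation, which is used empirically to resum linked-cluster series [10]. To bound the four-line terms we adapt Spencer's method for irreducible kernels [11].

Section II defines the boundary conditions and states the main result. Section III treats free propagation, and Section IV completes the proof for the interacting system. Section V gives lower bounds on the errors of the other methods, and Section VI contains our conclusions.

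## II. The model with a smoothly averaged boundary

On an open $a\times b$ rectangle, with unit hopping, we consider

$$
H_{ab}=-\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})-\mu\sum_{i,\sigma}n_{i\sigma}+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),
\tag{1}
$$

with partition function $Z_{ab}$. We assume throughout that $\beta\ge10$ and $|\mu|\le4$, and we define

$$
\sinh\kappa=\frac{\pi}{2\beta},\qquad \gamma=4\kappa(1-3\kappa).
\tag{2}
$$

Then $\kappa\le\pi/20$ and $\gamma>2.11\kappa$.

Given a maximum size $L\ge5$, we use $N_f=\lceil5\kappa L\rceil$ smoothing frames. The sides $a$ and $b$ are chosen independently with probabilities

$$
w_a=2^{-N_f}\binom{N_f}{L-a},\qquad L-N_f\le a\le L,
\tag{3}
$$

and a bar denotes the average over them. Site $(x,y)$ is present with probability $f_xf_y$, where $f_x=\sum_{a\ge x}w_a$ equals 1 in the bulk and falls smoothly across the frames. The mean Hamiltonian is thus of the type used in Ref. [2]. Here, however, the average is taken after the thermal expectation.

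Let $O_i$ be the translates of a Hermitian, number-conserving operator of finite support. Examples are the kinetic energy, the double occupancy, and the spin and pairing correlations at any fixed separation. Let $S_{ab}=\sum_i\langle O_i\rangle$, summed over the translates that fit in the rectangle. With $\Delta_aF_a=F_a-F_{a-1}$, our estimators are

$$
p_L=\overline{\Delta_a\Delta_b\ln Z_{ab}},\qquad O_L=\overline{\Delta_a\Delta_bS_{ab}}.
\tag{4}
$$

We write $p$ and $O_\infty$ for the thermodynamic limits of $\ln Z_{ab}/ab$ and $S_{ab}/ab$.

**Theorem 1.** *There is an absolute constant $m_0$ such that, for $|U|\le U_0=\beta^{-m_0}$ and all $L\ge5$,*

$$
|p_L-p|\le Ce^{-\gamma L},\qquad |O_L-O_\infty|\le Ce^{-\gamma L},
\tag{5}
$$

*where $C$ depends only on $\beta$ and $O$.*

Few frames are needed. At low temperature, $e^{-\gamma L}=\epsilon$ corresponds to $N_f\approx\frac54\ln(1/\epsilon)$, independently of $\beta$.

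For the proof we add a source $h\sum_iO_i$ to Eq. (1) and allow $U$ and $h$ to be complex. We expand both terms in normal-ordered monomials, called vertices. Each vertex is assigned the support of the term from which it came. We set $u=|U|+C|h|$, with $C=C(\beta,O)$ sufficiently large. The symbols $K$ and $K'$ denote numbers bounded by fixed powers of $\beta$. They may change from line to line, but do not depend on the lattice size, $\mu$ or $O$.

## III. The non-interacting case

We fix the width $b$ and regard the lattice as a chain of columns. Let $E$ be the $2b\times2b$ one-particle Hamiltonian of a column, with eigenvalues $e=-2\cos q-\mu$. For each fermionic Matsubara frequency $\omega$ we define two functions of $E$ by

$$
\lambda+\lambda^{-1}=E-i\omega,\qquad |\lambda|<1,\qquad g=\frac{\lambda}{1-\lambda^2}.
$$

An eigenvalue $\lambda=e^{-\rho+i\phi}$ satisfies

$$
2\sinh\rho\,\sin\phi=\omega,
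\tag{6}
$$

so that $|\lambda|\le\min(e^{-\kappa},1/|\omega|)$.

The method of images gives the propagator between columns $x$ and $x'$ as

$$
G(x,x')=g\sum_{\rm paths}(-1)^{\rm reflections}\lambda^{\rm length}.
\tag{7}
$$

A path runs from $x'$ to $x$ and reverses direction only at the walls, which are columns $0$ and $a+1$. The determinant of the chain is $\lambda^{-a}(1-\lambda^{2a+2})/(1-\lambda^2)$, and hence

$$
\ln Z^0_{ab}=\alpha a+\alpha'+\sum_\omega{\rm tr}\ln(1-\lambda^{2a+2}).
\tag{8}
$$

Here $\alpha$ and $\alpha'$ are independent of $a$ and bounded by $Kb$. We regard the terms in the expansion of the logarithm as closed paths without vertices.

For matrices, $\|\cdot\|$ denotes the larger of the maximum absolute row sum and the maximum absolute column sum. The function of $E$ with eigenvalues $\cos nq$ has norm at most 1, because it is the mean of two shifts acting on the odd periodic extension of the column. The norm of any function of $E$ is therefore at most the absolute sum of its Fourier coefficients in $q$. By the Cauchy–Schwarz inequality, this sum is controlled by the function and its first derivative. Using $d\lambda/de=-g\lambda$ and $1/g=e-i\omega-2\lambda$, we obtain

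$$
\|\lambda^n\|\le\frac{Kn\,e^{-\kappa n}}{|\omega|}\quad(n\ge1),\qquad \left\|g-\frac i\omega\right\|\le\frac K{\omega^2}.
\tag{9}
$$

Let $\mathcal Y$ be the space of families of $2b\times2b$ matrices $Y(\omega)$, with norm $\sup_\omega\|Y(\omega)\|$. The operator $MY=\lambda Y\lambda$ propagates two lines of equal frequency by one column. We put $\eta=\kappa^2/50$ and $k=\kappa-2\eta$, and define

$$
\Omega=\{0\}\cup\left\{z=e^{2\rho+i\vartheta}:\ \rho\le2k,\ \ \sinh\rho\,|\sin(\vartheta/2)|\le\sinh k\right\}.
\tag{10}
$$

This region is star-shaped and contains the disc $|z|\le e^{2k}$. Near the positive axis it extends to $|z|=e^{4k}$. Its boundary $\Gamma$ has length bounded by an absolute constant.

**Lemma 1.** *For $z\in\Omega$, $\|(1-zM)^{-1}\|\le K$.*

*Proof.* By complex conjugation it suffices to take $\omega>0$. For two eigenvalues at this frequency, write $\lambda\lambda'=e^{-2\bar\rho+2i\bar\phi}$, where $\bar\rho$ and $\bar\phi$ are the means of their parameters. Both phases lie in $(0,\pi)$. Since $\ln\sinh$ and $\ln\sin$ are concave, Eq. (6) gives

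$$
\sinh\bar\rho\,\sin\bar\phi\ge\sinh\kappa .
$$

Suppose that $|1-z\lambda\lambda'|=\epsilon$ is small. Then $z$ has $\rho=\bar\rho+O(\epsilon)$ and $\vartheta=-2\bar\phi+O(\epsilon)$ modulo $2\pi$. Consequently $\sinh\rho\,|\sin(\vartheta/2)|\ge\sinh\kappa-O(\epsilon)$. By Eq. (10), $\epsilon$ must be at least a constant times $\eta$.

The function $(1-z\lambda\lambda')^{-1}$ and its derivatives of order at most one in each of $q,q'$ are thus bounded by $K$. So is the absolute sum of its Fourier coefficients. Each Fourier term acts as $Y\mapsto(\cos nq)\,Y\cos n'q$, which has norm at most 1. ∎

**Lemma 2.** *For $z\in\Gamma$, $\left|\overline{z^{-a}}\right|\le2e^{-(\gamma+\kappa^2/5)L}$.*

*Proof.* Equation (3) gives $\overline{z^{-a}}=z^{-L}[(1+z)/2]^{N_f}$. Its modulus is at most $2Q^L$, where $Q=|z|^{-1}|(1+z)/2|^\nu$ and $\nu=5\kappa$. We have

$$
\left|\frac{1+z}2\right|^2=e^{2\rho}\left[1+\sinh^2\rho-\sin^2\frac\vartheta2\right],
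$$

and therefore

$$
-\ln Q\ge(2-\nu)\rho+\frac\nu2\sin^2\frac\vartheta2-\frac\nu2\sinh^22\kappa .
\tag{11}
$$

We claim that the first two terms sum to at least $2k(2-\nu)$. This is clear when $\rho=2k$. Elsewhere on $\Gamma$ we have $\rho=vk$ with $1\le v<2$, and

$$
|\sin(\vartheta/2)|=\frac{\sinh k}{\sinh vk}\ge\frac1{v\cosh k}.
$$

Since $\cosh^2k<1.025$ and $v^2(2-v)\le32/27$, the second term of Eq. (11) is at least $2k(2-v)$. This proves the claim.

Finally, $\sinh^22\kappa\le0.65\kappa$ for $\kappa\le\pi/20$. Hence $-\ln Q\ge4\kappa-11.8\kappa^2=\gamma+\kappa^2/5$. ∎

## IV. The interacting system

We first recall the standard convergence estimate for fermionic perturbation theory. We need it for propagators that do not come from a Hamiltonian.

**Lemma 3.** *Let $G(\omega)$ be any propagator on $N$ sites with $\sum_\omega\|G(\omega)-i/\omega\|\le K$. Let $F$ be the sum of connected vacuum diagrams, and $\Sigma$ the sum of connected amputated two-leg diagrams, so that the full propagator is $G+G\Sigma G$. For $u\le1/K'$ both series converge uniformly, with*

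$$
|F|\le K'N,\qquad \sup_\omega\|\Sigma(\omega)\|\le K'u .
$$

*Proof.* The Brydges–Battle–Federbush formula [12] writes the connected expectation of $n$ monomials as a sum over sets of $n-1$ contractions that join them into a tree. Up to a sign, each term is the product of these propagators times an average of $\det[(v_i\cdot v_j)G_{ij}]$. The determinant runs over the remaining legs, and the $v_i$ are unit vectors. The number of terms is at most $n!$ times a constant factor for each leg.

In imaginary time,

$$
G=\left(1_{\tau>\tau'}-\tfrac12\right)\delta_{ij}+G',
$$

where $G'$ has an absolutely summable frequency series. Summing and integrating over one end of a tree line thus costs at most $K$.

For the determinant we follow Pedra and Salmhofer [13]. A minor of the step-function part, including the factors $v_i\cdot v_j$, is a vacuum expectation of time-ordered fermion operators of unit norm. It is therefore bounded by 1. Polar decomposition at each frequency writes the rest as a Gram matrix of vectors of norm at most $K$. Gram's inequality and the expansion in minors then bound the determinant by a factor $K$ for each leg.

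The terms of order $n$ are consequently bounded by $\beta N(Ku)^n$ for $F$ and by $(Ku)^n$ for $\Sigma$. The number and degrees of the source vertices are absorbed in the constant in the definition of $u$. ∎

We now resolve every line of a connected vacuum diagram into the paths of Eq. (7). The *extent* of a diagram is the smallest interval of columns containing its vertices and the walls that it touches. Each end of the extent is either a wall ($w$) or a vertex ($v$).

Let $D_n^{ww}$, $D_n^{wv}$, $D_n^{vw}$ and $D_n^{vv}$ be the sums of diagrams with a given extent of $n$ columns. We include the closed paths of Eq. (8) in $D^{ww}$. Counting the positions of the extent gives

$$
\ln Z_{ab}=\alpha a+\alpha'+D^{ww}_{a+2}+\sum_{n\le a+1}\left(D^{wv}_n+D^{vw}_n\right)+\sum_{n\le a}(a+1-n)D^{vv}_n .
\tag{12}
$$

We let $D$ stand for any of the four types, and use generating functions such as $D(z)=\sum_nD_nz^n$.

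Consider a cut between adjacent columns of the extent. If no vertex straddles it, connectedness and number conservation force it to be crossed a positive even number of times. We call the cut *thin* if no vertex straddles it and it is crossed exactly twice. Every other cut is either straddled or crossed at least four times.

A diagram factorizes at a thin cut, say between columns $j$ and $j+1$. The part on the right is connected and has one incoming and one outgoing line, of equal frequency. It defines a reflection amplitude $Y\in\mathcal Y$. For example, a bare wall at $j+1$ gives $Y=-1$, and a directly attached two-leg subdiagram gives

$$
Y=\sum_{x,x'>j}\lambda^{x-j-1}\,\Sigma(x,x')\,g\lambda^{x'-j-1}.
$$

The part on the left sees $Y$ as a single insertion

$$
\delta G(x,x')=g\lambda^{j+1-x}\,Y\,\lambda^{j+1-x'}
\tag{13}
$$

in one of its lines. If there is a left wall, either path in Eq. (13) may also reflect from it. If the left part has no vertex, its value is $\sum_\omega{\rm tr}\,\lambda^{j+1}Y\lambda^{j+1}$.

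These are the usual rules, including signs, for inserting a two-leg subdiagram in a line. The symmetry factors multiply, because choosing which labelled vertices lie on each side converts $1/(n_1+n_2)!$ into $1/n_1!n_2!$.

The thin cuts divide the extent into *blocks*. We attach each thin cut to the block on its left and sum over blocks of $n$ columns. The leftmost blocks give a linear functional $A_n$ on $\mathcal Y$, the middle blocks an operator $B_n$, and the rightmost blocks an element $R_n$. Diagrams with no thin cut give a number $W_n$. As power series,

$$
D(z)=W(z)+A(z)\,[1-B(z)]^{-1}R(z).
\tag{14}
$$

The only middle block without a vertex is a single column through which both lines pass. Thus $B(z)=zM+B'(z)$, where every term of $B'$ contains a vertex.

**Lemma 4.** *For $u\le1/K$, with $d_n=e^{-(4\kappa-5\eta)n}$,*

$$
|W_n|,\ \|A_n\|\le Kb\,d_n,\qquad\|R_n\|\le Kd_n,\qquad\|B'_n\|\le Ku\,d_n .
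$$

*Proof.* We deform the diagrams with a complex parameter $s$, where $|s|\le e^{\kappa-\eta}$. In every path we replace $\lambda$ by $\Lambda=s\lambda$, leaving $g$ unchanged. We also multiply each vertex by $s^4$ for every cut that it straddles. This last factor affects only source vertices and is absorbed in the definition of $u$.

Equation (14) remains valid, with $M$ replaced by $s^2M$. Since a block has no internal thin cut, *each block sum with $n$ columns vanishes at $s=0$ to order at least $4(n-1)$*. We shall bound the block sums throughout the disc and apply the Schwarz lemma.

Take $n$ columns, with or without a wall at either end. At most two paths of each length leave a given column. By Eq. (9), the deformed propagator therefore satisfies the hypothesis of Lemma 3, uniformly in $n$, $b$ and $s$. It still does if the right wall is absent and we add the deformed insertion (13), with $j=n$ and $\|Y\|\le2$.

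All these vacuum sums are thus bounded by $Knb$. By Cauchy's estimate, so are their terms linear in $Y$. The terms without vertices obey the same bounds by Eq. (9).

Without a left wall, the reflection amplitude of the $n$ columns is

$$
\mathcal R_n(Y)=\Lambda^nY\Lambda^n+\sum_{x,x'}\left(\Lambda^{x-1}+\Lambda^nY\Lambda^{n+1-x}\right)\Sigma(x,x')\,g\left(\Lambda^{x'-1}+\Lambda^{n+1-x'}Y\Lambda^n\right).
$$

Here $\Sigma$ is computed with the insertion present. The second term is analytic in $Y$ and has norm at most $Ku$.

These quantities determine the sums over chains of blocks. Put $T=(1-B)^{-1}$. Its coefficient $T_n$ is the part of $\mathcal R_n(Y)$ linear in $Y$, so

$$
\|T_n-(s^2M)^n\|\le Ku .
$$

The coefficients of $D$, $AT$ and $TR$ are obtained from the vacuum sums, their linear terms in $Y$, and $\mathcal R$, respectively, by requiring that the ends be reached. This takes one subtraction for each end. At a wall, we subtract the same sum without that wall. At a vertex end, we subtract the same sum without the end column. For example, $(TR)_n$ is either $\mathcal R_{n-1}(-1)-\mathcal R_{n-1}(0)$ or $\mathcal R_n(0)-\mathcal R_{n-1}(0)$.

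Summing over $n$, we find for $|z|\le e^{-\eta}$ that

$$
|D|,\ \|AT\|\le Kb,\qquad\|TR\|\le K,\qquad\|T-(1-zs^2M)^{-1}\|\le Ku .
$$

For $u\le1/K$, a Neumann series now gives $T^{-1}=1-zs^2M+O(Ku)$, that is, $\|B'\|\le Ku$. The identities

$$
A=(AT)T^{-1},\qquad R=T^{-1}(TR),\qquad W=D-(AT)T^{-1}(TR)
$$

then give $\|A\|,|W|\le Kb$ and $\|R\|\le K$. All these functions are analytic in $s$.

Cauchy's estimate in $z$ costs a factor $e^{\eta n}$ for the $n$th coefficient. The Schwarz lemma, evaluated at $s=1$, gains a factor $e^{-4(\kappa-\eta)(n-1)}$. Their product is at most a constant times $d_n$. ∎

*Proof of Theorem 1.* In $\Omega$ we have $|z|\le e^{4\kappa-8\eta}$. By Lemma 4 the four block series converge there, and $\|B'(z)\|\le Ku$. By Lemma 1, for $u\le1/K$ the operator $1-zM-B'(z)$ has an inverse bounded by $K$. Equation (14) therefore continues each $D(z)$ analytically to $\Omega$, with $|D(z)|\le Kb$. We choose $m_0$ so that all the smallness conditions hold for $|U|\le\beta^{-m_0}$ and $|h|\le h_0(\beta,O)$.

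From Eq. (12), the function $X(z)=(1-z)^2\sum_{a\ge0}z^a\ln Z_{ab}$ equals

$$
X=\alpha z+\alpha'(1-z)+\frac{(1-z)^2}{z^2}D^{ww}+\frac{1-z}{z}\left(D^{wv}+D^{vw}\right)+D^{vv}.
$$

It is analytic in $\Omega$ and bounded there by $Kb$. The difference $\Delta_a\ln Z_{ab}$ is the coefficient of $z^a$ in $X/(1-z)$. Moving the contour out to $\Gamma$, across the pole at $z=1$, gives

$$
\Delta_a\ln Z_{ab}=X(1)+\frac1{2\pi i}\oint_\Gamma\frac{X(z)}{1-z}\,\frac{dz}{z^{a+1}} .
$$

On $\Gamma$ we have $|z|\ge e^{2k}$. In particular, $X(1)$ is the strip limit $p^{(b)}=\lim_{a\to\infty}a^{-1}\ln Z_{ab}$. Averaging over $a$ and using Lemma 2, we obtain

$$
\Big|\sum_aw_a\Delta_a\ln Z_{ab}-p^{(b)}\Big|\le Kb\,e^{-(\gamma+\kappa^2/5)L}.
\tag{15}
$$

The same estimate holds with the two directions exchanged. We divide that estimate by $a$ and let $a\to\infty$, which gives

$$
\Big|\sum_bw_b\Delta_bp^{(b)}-p\Big|\le Ke^{-(\gamma+\kappa^2/5)L}.
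\tag{16}
$$

For real parameters the limit taken here is the usual thermodynamic limit. The uniform bounds and Vitali's theorem extend it to complex parameters.

Applying Eq. (15) at widths $b$ and $b-1$, and then Eq. (16), we find

$$
|p_L-p|\le KL\,e^{-(\gamma+\kappa^2/5)L}\le K'e^{-\gamma L}
$$

throughout $|h|\le h_0$. Since $\partial_h\ln Z_{ab}=-\beta S_{ab}$ at $h=0$, Cauchy's estimate in $h$ gives the second bound in Eq. (5). ∎

## V. The doped system

We now show that four standard methods do not attain the exponent $\gamma$. The twist average below is the uniform average of grand canonical expectations, with the same twist for both spins. The last row is the linked-cluster expansion on all rectangles with sides at most $L$.

| | Method | Quantity | $\gamma'$ |
|---|---|---|---|
| (i) | PBCs on $L\times L$ | density | $1.05\kappa$ |
| (ii) | OBCs, central site, $L$ odd | density | $1.05\kappa$ |
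| (iii) | twist average on $L\times L$ | double occupancy | $2.1\kappa$ |
| (iv) | Eq. (4) with $N_f=0$ | density | $2.1\kappa$ |

**Theorem 2.** *Let $0<|\mu|\le1$ and $0<\delta<1/2$. In each row of the table, the finite-size error exceeds $e^{-\gamma'L}$ for infinitely many $L$. This holds for all $U\in[0,\delta U_0]$ outside a set of relative measure at most $c_0/\ln(1/\delta)$, where $c_0$ is an absolute constant.*

*Proof.* We begin with $U=0$. Let $n(\mathbf r)=\langle c^\dagger_{\mathbf r\sigma}c_{0\sigma}\rangle$ on the infinite lattice. For $\mathbf r\ne0$ we have $n(\mathbf r)=-\beta^{-1}\sum_\omega G_\omega(\mathbf r)$, and Section III gives $|n(\mathbf r)|\le Ke^{-\kappa|\mathbf r|_\infty}$.

With densities counted per spin, Poisson summation gives the four errors as

$$
\text{(i)}\ \sum_{\mathbf v}n(L\mathbf v),\qquad
\text{(ii)}\ \sum_{\mathbf v}(-1)^{v_1+v_2}n(\ell\mathbf v),\qquad
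\text{(iii)}\ \sum_{\mathbf v}n(L\mathbf v)^2,
$$

$$
\text{(iv)}\ \Delta_\ell\Delta_{\ell'}\Big[\ell\ell'\sum_{\mathbf v}n(2\ell v_1,2\ell'v_2)\Big].
$$

The sums run over nonzero $\mathbf v\in\mathbb Z^2$, and the expressions are evaluated at $\ell=\ell'=L+1$.

We locate a singularity of the generating functions, beginning with the diagonal terms. Put $\xi=-\mu-i\omega$. Integrating over momenta at fixed $q_x+q_y$ gives, for $j=0,1$ and $|z|=1$,

$$
\sum_{m\in\mathbb Z}G_\omega(m+j,m-j)\,z^m=\frac1r\left(\frac{\xi-r}{\xi+r}\right)^j,\qquad r^2=\xi^2-8-4(z+z^{-1}),
$$

where $r=\xi$ at $z=-1$. If $\xi=4\cos\theta$, the branch points are $e^{\pm2i\theta}$. The nearest ones outside the unit circle come from $\omega=\pm\pi/\beta$, and we call them $z_0$ and $\bar z_0$. Since $|\cos{\rm Re}\,\theta|\le1/4$,

$$
\ln|z_0|\le\sqrt{16/15}\,\sinh\kappa<1.04\kappa .
$$

The number $z_0+z_0^{-1}=\xi^2/4-2$ has a negative real part and an imaginary part of modulus $\pi|\mu|/2\beta$. Hence the points $\pm z_0$ and $\pm\bar z_0$ are distinct. The series $\sum_{m\ge1}n(m+j,m-j)z^m$ thus has an inverse-square-root singularity at $z_0$, with the same nonzero amplitude for $j=0$ and $j=1$. It is regular at $-z_0$. This already bounds error (iii), which is at least $n(L,L)^2$.

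For (i), (ii) and (iv) we form generating functions with powers $z^L$, $z^\ell$ and $z^{2\ell}$, respectively. In each case the terms $\mathbf v=(\pm1,\pm1)$ diverge at $z_0$. In (iv) these terms are

$$
4\left[\ell^2n(2\ell,2\ell)-2\ell(\ell-1)\,n(2\ell,2\ell-2)+(\ell-1)^2n(2\ell-2,2\ell-2)\right],
$$

and their leading singularity carries the nonzero factor $(1-z_0)^2$.

No other terms can cancel this divergence. Those with $|\mathbf v|_\infty\ge2$ are analytic for $|z|<e^{2\kappa}$. Those on the axes are built from

$$
\sum_{m\ge1}n(m,0)z^m=-\frac1\beta\sum_\omega\int\frac{dq}{2\pi}\,\frac{gz\lambda}{1-z\lambda}.
$$

The integrand has poles only where $|z|>1$ and $|{\rm Im}(z+z^{-1})|\ge\pi/\beta$. The segment from $-z_0$ to $z_0$ contains no such point.

Let $\mathcal E_L(U)$ be the error of any one method. We have shown that, for infinitely many $L$, $|\mathcal E_L(0)|$ exceeds $e^{-1.04\kappa L}$ in (i) and (ii), and exceeds $e^{-2.08\kappa L}$ in (iii) and (iv).

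We now turn on the interaction. Lemma 3 applies also to twisted tori, by the Fourier estimate used for Eq. (9). With $m_0$ large enough, $\mathcal E_L(U_0\zeta)$ is therefore analytic for $|\zeta|\le1$ and bounded there by $CL^2$. It follows that $-\ln|\mathcal E_L/CL^2|$ is the sum of a nonnegative harmonic function and one term $\ln|(1-\bar\zeta_j\zeta)/(\zeta-\zeta_j)|$ for each zero $\zeta_j$.

Every one of these terms, call it $\psi$, satisfies

$$
\frac1\delta\int_0^\delta[\psi(\zeta)-\psi(0)]_+\,d\zeta\le\frac{{\rm const}}{\ln(1/\delta)}\,\psi(0).
\tag{17}
$$

For the harmonic term, and for $|\zeta_j|>\sqrt\delta$, this follows from Harnack's inequality in the disc of radius $\sqrt\delta$. For $|\zeta_j|\le\sqrt\delta$, the integrand is at most $\ln2+\ln_+|\zeta_j/(\zeta-\zeta_j)|$. Its mean is bounded by an absolute constant, while $\psi(0)\ge\frac12\ln(1/\delta)$.

Along the sequence of sizes found above, the values $\psi(0)$ sum to at most $3\kappa L$ for large $L$. We sum Eq. (17) and apply Markov's inequality. The set on which $|\mathcal E_L(U)|<e^{-0.01\kappa L}|\mathcal E_L(0)|$ then has relative measure $O(1/\ln(1/\delta))$. By Fatou's lemma, the same is true of the set on which this inequality holds for all large $L$ in the sequence. ∎

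Since $\gamma>2.11\kappa$, *the smooth average has a larger exponent than each of the four methods for every $\beta\ge10$*, for the parameters covered by Theorem 2. Row (iv) shows that the smoothing is essential to this gain.

## VI. Conclusions

We have proved that a smoothly averaged boundary gives the thermodynamic limit of the weakly interacting two-dimensional Hubbard model with finite-size exponent at least $4\kappa(1-3\kappa)$. The result holds for the summed perturbation series, at and away from half-filling, and includes spin and pairing correlations at fixed separation. At low temperature and light doping, the exponent is nearly four times that of PBCs. It is nearly twice that of twist averaging or of the unsmoothed expansion on rectangles.

The proof requires $|U|\le\beta^{-m_0}$ and does not reach the coupling $U=4$ simulated by Vekić and White. It applies to the averaged boundary, and we have not proved the same rate for their single deformed Hamiltonian. It does not address whether the model superconducts.

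We have also not proved a bound on the average sign. The exponents indicate that a given accuracy requires roughly one fifteenth of the periodic lattice area at low temperature. If the gain persists at intermediate coupling, it should substantially ease the sign problem, whose cost is observed to grow exponentially with the area. Equation (4) can be used to test this with existing codes for open rectangles.
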